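\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Shv}{Shv}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Catn}{\mathrm{Cat}_{(\infty,n)}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
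\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\IK}{\mathcal{IK}}
\newcommand{\CSS}{\mathcal{CSS}}
\newcommand{\del}{\partial}

\title{Semi-complicial objects in an $\infty$-topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\infty$-topos and every $0\le n\le\infty$, we prove that stratified semi-simplicial objects with local complicial fillers model hypercomplete sheaves of $(\infty,n)$-categories. The comparison respects finite fibrant limits, as well as functor categories and slices of finite shape, and we determine when it respects infinite limits. For spaces and $n=1$ this is Oldervoll's theorem on quasi-unital inner Kan spaces, from which we also remove the hypothesis on idempotents. The same method produces a Joyal model structure on the $\infty$-category of simplicial spaces.
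\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about recovering higher categories from objects that have face maps but no degeneracies. For semi-simplicial sets with horn fillers, this was done for Kan complexes in \cite{RS71}, for quasi-categories in \cite{Ste18,Tan18}, and by means of weak model structures in \cite{Hen20}. For semi-simplicial spaces satisfying the Segal condition it was done in \cite{Har15}. Oldervoll \cite{Old26} unified the two settings by considering semi-simplicial spaces in which inner horns can be filled up to homotopy and every vertex carries an idempotent equivalence. His main result \cite[Theorem 1.3]{Old26} says that inverting the trivial fibrations between such objects yields $\Cat_\infty$, compatibly with fibrant limits, exponentials and slices.

We extend that theorem in three directions. We replace $\infty$-categories by $(\infty,n)$-categories for any $0\le n\le\infty$. We replace spaces by an arbitrary $\infty$-topos $\cX$, where fillers need only exist locally. Finally, for $n=1$ we show that idempotents need not be assumed, because they can be constructed.

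We take $\Catn$ to be the $\infty$-category presented by saturated $n$-complicial sets \cite{Ver08,OR20}. Loubaton \cite{Lou22} has identified it with the other standard models, but none of our proofs uses his result. As with complicial sets, the thin simplices are part of the data when $n\ge2$.

Objects without degeneracies arise in geometry, for instance from flow categories \cite{AB24,HO26}, since restricting to a boundary stratum is easier than constructing coherent cylinders. When such data vary over a base, one should expect fillers only locally on the base. When the higher cells are not invertible, one needs $n>1$. These are the situations that our hypotheses are meant to allow.

We begin with the unit conditions. A semi-simplicial object $X$ of $\cX$ is \emph{inner Kan} if $X_m\to X(\Lambda^m_k)$ is an effective epimorphism for $0<k<m$. An edge is \emph{cartesian} if the horns $\Lambda^m_m$, $m\ge 2$, having it as last edge can be filled locally. \emph{Cocartesian} edges are defined dually, and an \emph{equivalence} is an edge with both properties. Let $X^\natural$ be obtained by declaring the equivalences and all simplices of dimension at least $2$ to be thin. We write $\IK_n(\cX)$ for the $\infty$-category of \emph{semi-complicial objects}: stratified semi-simplicial objects of $\cX$ that locally have the lifting properties of a saturated $n$-complicial set (Definition~\ref{def:fib}).

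\begin{theorem}\label{thm:units}
For an inner Kan object $X$ of an $\infty$-topos $\cX$, the following are equivalent.
\begin{enumerate}
\item Locally, every vertex carries an idempotent equivalence.
\item Locally, every vertex is the source of an equivalence.
\item Locally, every vertex is the source of a cartesian edge and the target of a cocartesian edge.
\item $X^\natural$ belongs to $\IK_1(\cX)$.
\end{enumerate}
If $\IK_{qu}(\cX)$ denotes the $\infty$-category of such objects and the maps preserving equivalences, then $X\mapsto X^\natural$ is an equivalence $\IK_{qu}(\cX)\simeq\IK_1(\cX)$.
\end{theorem}

For spaces, the equivalence of (1) and (4) and the last assertion are \cite[Theorem 1.1]{Old26}. Conditions (2) and (3) can also be substituted for the hypothesis of Steimle's theorem on the existence of degeneracies \cite{Ste18}.

To state the main theorem, write $\cX^\wedge$ for the hypercompletion of $\cX$, and $\Shv(\cX;\cD)$ for the $\infty$-category of limit-preserving functors $\cX^{\op}\to\cD$. For an infinite regular cardinal $\kappa$, call $\cX$ \emph{$\kappa$-replete} if its effective epimorphisms are closed under inverse transfinite composition of length less than $\kappa$ (Definition~\ref{def:replete}). Every $\infty$-topos is $\omega$-replete. The $\infty$-topos $\cS$ of spaces is $\kappa$-replete for all $\kappa$, as is every presheaf $\infty$-topos.

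\begin{theorem}\label{thm:main}
Let $\cX$ be an $\infty$-topos and $0\le n\le\infty$. There is a functor
\[
\cT\colon\IK_n(\cX)\longrightarrow\Shv(\cX^\wedge;\Catn)
\]
which is a localization at the trivial fibrations. A fibration in $\IK_n(\cX)$ is trivial if and only if $\cT$ inverts it. The $\infty$-category $\IK_n(\cX)$ is closed under, and $\cT$ preserves,
\begin{enumerate}
\item pullbacks along fibrations.
\end{enumerate}
If $\cX$ is $\kappa$-replete, the same is true of
\begin{enumerate}\setcounter{enumi}{1}
\item limits of Reedy fibrant diagrams on $\kappa$-small inverse categories;
\item exponentials $X^K$, for $K$ a $\kappa$-small stratified semi-simplicial set;
\item slices $X_{p/}$ and $X_{/p}$, for $p$ a diagram in $X$ indexed by such a $K$.
\end{enumerate}
Conversely, if the assertion about \textup{(2)} holds, then $\cX$ is $\kappa$-replete.
\end{theorem}

The case $\cX=\cS$, $n=1$ is \cite[Theorem 1.3]{Old26}; see Remark~\ref{rem:compare}. On the way we extend the main theorem of \cite{Har15} to all $n$: the semi-complicial spaces with unique fillers are exactly the $(\infty,n)$-categories (Theorem~\ref{thm:nerve}). A model by stratified spaces \emph{with} degeneracies is given in \cite[Theorem C]{OR20}, and stratified semi-simplicial \emph{sets} are treated in \cite[\S5.5]{Hen20}. For $n=0$, Theorem~\ref{thm:main} is close to the theory of Kan objects in \cite[\S A.5]{SAG} and \cite{Stf23}. For simplicial presheaves on an ordinary site, the corresponding local homotopy theories are due to Jardine \cite{Jar87} for $n=0$ and to Meadows \cite{Mea16} for $n=1$.

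From \cite{Old26} we take the strategy of showing that the localization unit is a trivial fibration. We establish this by resolving by discrete objects, without a formula for $\cT$, and then pass to an $\infty$-topos by Deligne's completeness theorem. A resolution is needed because degeneracies cannot in general be added to the object itself. Remark~\ref{rem:nodeg} shows this, answering a question in the introduction of \cite{Old26}.

The same argument gives a model structure whose existence was proposed by Mazel-Gee \cite[Speculation 2.38]{MG14} and left open in \cite{Old26}. Let $E$ be the nerve of the contractible groupoid with two objects.

\begin{theorem}\label{thm:joyal}
The $\infty$-category $s\cS$ of simplicial spaces has a left proper, cofibrantly generated model structure in which the cofibrations are generated by the boundary inclusions and the weak equivalences are the maps inverted by the localization $s\cS\to\Cat_\infty$. An object is fibrant if and only if its inner horns can be filled up to homotopy. A map between fibrant objects is a fibration if and only if it lifts against the inner horns and $\Delta[0]\to E$.
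\end{theorem}

Mazel-Gee also proposes a comparison with a conjectural ``weak'' Kan--Quillen model structure, which we do not address.

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:strat} fixes notation for stratified objects and their lifting properties.
\item Section~\ref{sec:triv} contains general lemmas on trivial fibrations.
\item Section~\ref{sec:spaces} compares semi-complicial spaces with $(\infty,n)$-categories.
\item Section~\ref{sec:topos} transfers the comparison to an $\infty$-topos and constructs $\cT$.
\item Section~\ref{sec:limits} treats limits, exponentials and slices, and proves Theorem~\ref{thm:main}.
\item Sections~\ref{sec:units} and~\ref{sec:joyal} prove Theorems~\ref{thm:units} and~\ref{thm:joyal}.
\end{itemize}

\section{Stratified sets and objects}\label{sec:strat}

Fix an $\infty$-topos $\cX$ and $0\le n\le\infty$. We call effective epimorphisms \emph{covers}; in $\cS$ these are the $\pi_0$-surjections. Covers are closed under composition and base change, and if $gf$ is a cover then so is $g$. Being a cover can be checked after base change along a cover, or on $0$-truncations \cite[\S6.2.3, 7.2.1.14]{HTT}.

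A \emph{stratified} (semi-)simplicial set is a (semi-)simplicial set with a collection of simplices of positive dimension, called \emph{thin}, which in the simplicial case contains the degenerate ones. Maps preserve thin simplices. Forgetting degeneracies is the right adjoint in an adjunction
\[
\cL : ss\Set_t\rightleftarrows s\Set_t : \cF .
\]
The nondegenerate simplices of $\cL K$ are the simplices of $K$. Both functors preserve colimits and monomorphisms.

We write $\Delta^m$ for the \emph{semi-simplicial} $m$-simplex with no thin simplices, with $\Delta^{-1}=\emptyset$. Making its top simplex thin gives $\Delta^m_t$. Let $I$ consist of the maps $\del\Delta^m\to\Delta^m$ for $m\ge0$ and $\Delta^m\to\Delta^m_t$ for $m\ge1$. Every monomorphism of $ss\Set_t$ is a transfinite composite of pushouts of maps in $I$, and likewise for $s\Set_t$ and $\cL I$.

The nondegenerate simplices of $\cL K\times\cL M$ are closed under faces. They form the \emph{geometric product} $K\otimes M$, so that $\cL(K\otimes M)=\cL K\times\cL M$. A simplex of the \emph{join} $K\star M$ is a pair $\sigma\star\rho$, one of whose entries may be empty, and it is thin if either entry is. The functor $\cL$ preserves joins. Both $K\otimes-$ and $K\star-$ preserve monomorphisms and colimits, where the latter is regarded as taking values in objects under $K$.

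\begin{definition}
Let $\Delta^m_k$ be the $m$-simplex in which a face is thin if it contains $\{k-1,k,k+1\}\cap[m]$. The set $J_n$ consists of the following maps.
\begin{enumerate}
\item \emph{Horns}: $\Lambda^m_k\to\Delta^m_k$ for $m\ge1$ and $0\le k\le m$, where the source has the induced stratification.
\item \emph{Thinness extensions}: $(\Delta^m_k)'\to(\Delta^m_k)''$ for $m\ge2$. The source is obtained from $\Delta^m_k$ by making thin those of the facets $d_{k-1},d_{k+1}$ that exist. In the target $d_k$ is thin as well.
\item \emph{Saturation extensions}: $\Delta^a\star\Delta^3_{eq}\star\Delta^b\to\Delta^a\star\Delta^3_\sharp\star\Delta^b$ for $a,b\ge-1$. In $\Delta^3_{eq}$ the edges $02,13$ and all faces of dimension at least $2$ are thin. In $\Delta^3_\sharp$ all faces of positive dimension are thin.
\item \emph{Triviality extensions}: $\Delta^m\to\Delta^m_t$ for $m>n$.
\end{enumerate}
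A map in $ss\Set_t$ (resp.\ $s\Set_t$) is \emph{anodyne} if it is a retract of a transfinite composite of pushouts of maps in $J_n$ (resp.\ $\cL J_n$). An $m$-simplex is \emph{admissible} at its $k$th vertex if it defines a map out of $\Delta^m_k$.
\end{definition}

\begin{theorem}[{\cite{Ver08}, \cite[Theorem A]{OR20}}]\label{thm:OR}
The category $s\Set_t$ has a combinatorial cartesian model structure in which the cofibrations are the monomorphisms, the maps in $\cL J_n$ are weak equivalences, and the fibrant objects are those with the right lifting property against $\cL J_n$.
\end{theorem}

The definition in \cite{OR20} uses only the saturation extensions with $b=-1$. As remarked there, this gives the same fibrant objects \cite[Appendix D]{RV22}, and the case $n=\infty$ is included. The remaining saturation extensions are weak equivalences because they induce bijections on maps into fibrant objects. We write $\gamma\colon s\Set_t\to\Catn$ for the $\infty$-categorical localization.

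\begin{definition}
Let $\cA\subset ss\Set_t$ be the full subcategory on the $\Delta^m$, $m\ge0$, and the $\Delta^m_t$, $m\ge1$. A \emph{stratified semi-simplicial object} of $\cX$ is a functor $X\colon\cA^{\op}\to\cX$ such that each $X(\Delta^m_t)\to X(\Delta^m)=X_m$ is a monomorphism. These form a full subcategory $ss\cX_t\subset\Fun(\cA^{\op},\cX)$.
\end{definition}

This subcategory is an accessible localization, and the reflection replaces $X(\Delta^m_t)$ by its image in $X_m$. Limits are therefore computed levelwise. Colimits are computed on underlying semi-simplicial objects, the thin simplices being the images of thin simplices.

Call a functor on $ss\Set_t$ \emph{cellular} if it preserves the initial object, pushouts along monomorphisms, and transfinite composites of monomorphisms. The inclusion $ss\Set_t\subset ss\cS_t$ of the discrete objects is cellular.

\begin{lem}\label{lem:cellular}
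For a cocomplete $\infty$-category $\cD$, restriction identifies colimit-preserving functors $ss\cS_t\to\cD$, cellular functors $ss\Set_t\to\cD$, and functors $\cA\to\cD$ sending each $\Delta^m\to\Delta^m_t$ to a map with invertible codiagonal.
\end{lem}
\begin{proof}
The first and third kinds agree by the universal properties of presheaves and of localizations. If $\Phi$ is cellular, then $\Phi|_\cA$ is of the third kind, since $\Delta^m_t\amalg_{\Delta^m}\Delta^m_t=\Delta^m_t$. The map from the left Kan extension of $\Phi|_\cA$ to $\Phi$ is a transformation of cellular functors which is invertible on $\cA$. By induction on skeleta it is invertible everywhere.
\end{proof}

Taking $\cD=\cX^{\op}$, we obtain an object $X(K)\in\cX$ for $X\in ss\cX_t$ and $K\in ss\Set_t$. If $K$ is finite, it is a finite limit of values of $X$. If $\cX=\cS$, it is $\Map(K,X)$.

\begin{definition}\label{def:fib}
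A map $f\colon X\to Y$ in $ss\cX_t$ \emph{lifts against} $j\colon K\to K'$ if the \emph{gap map}
\[
X(K')\to X(K)\times_{Y(K)}Y(K')
\]
is a cover. It is a \emph{fibration} if it lifts against $J_n$, and a \emph{trivial fibration} if it lifts against $I$. An object $X$ is \emph{semi-complicial} if $X(K')\to X(K)$ is a cover for every map in $J_n$, and \emph{complete} if these maps are equivalences. We write $\CSS_n(\cX)\subset\IK_n(\cX)\subset ss\cX_t$ for the full subcategories of complete and of semi-complicial objects.
\end{definition}

Fibrations and trivial fibrations are closed under composition, base change and retracts. The monomorphisms against which a given map lifts are closed under pushouts, finite composites and retracts, and when $\cX=\cS$ also under transfinite composites. In particular, a trivial fibration lifts against all monomorphisms between finite objects, so it is a fibration. Every map between complete objects is a fibration.

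We use the same language of lifting for unstratified semi-simplicial objects and for simplicial spaces, with trivial fibrations defined by the boundary inclusions. The next lemma holds in all these settings.

\begin{lem}\label{lem:cancel}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be maps. If $gf$ lifts against $j\colon K\to K'$ and $X(K)\to Y(K)$ is a cover, then $g$ lifts against $j$. In particular, if $f$ and $gf$ are trivial fibrations, so is $g$.
\end{lem}
\begin{proof}
The composite $X(K')\to X(K)\times_{Z(K)}Z(K')\to Y(K)\times_{Z(K)}Z(K')$ is a cover and factors through the gap map of $g$.
\end{proof}

\section{Trivial fibrations}\label{sec:triv}

In this section $\cP$ denotes either $ss\cS_t$ or $s\cS$. Apply the small object argument \cite[\S3]{MG14} to a map $\emptyset\to X$. Attaching cells to a discrete object gives a discrete object, so every $X\in\cP$ receives a trivial fibration from a discrete object. The following lemma is an abstract form of a reduction made in \cite[\S4]{Old26}.

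\begin{lem}\label{lem:hyper}
Let $\Phi\colon\cP\to\cD$ preserve colimits and let $X\in\cP$. Suppose that $\Phi$ inverts each trivial fibration $K\to K'$ of discrete objects for which $K'$ admits a trivial fibration to $X$. Then $\Phi$ inverts every trivial fibration $Y\to X$.
\end{lem}
\begin{proof}
Suppose first that $Y=K_0$ is discrete. Extend it inductively to a semi-simplicial object $K_\bullet$ of $\cP_{/X}$, choosing $K_r$ to be discrete with a trivial fibration to the $r$th matching object. The face maps and the maps $K_r\to X$ are composites of base changes of matching maps, so they are trivial fibrations.

Trivial fibrations are covers on $m$-simplices. Hence $(K_\bullet)_m$ is a semi-simplicial hypercovering of the space $X_m$, and such a hypercovering has colimit $X_m$ \cite[\S A.5.3]{SAG}. In the stratified case, every thin simplex of $X$ lifts to a thin simplex of $K_0$. Thus $X$ is the colimit of $K_\bullet$ in $\cP$. All maps in the diagram $\Phi K_\bullet$ are invertible and its indexing category is weakly contractible, so $\Phi K_0\simeq\Phi X$.

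In general, choose a trivial fibration $K_0\to Y$ with $K_0$ discrete. The object $Y$ also satisfies the hypothesis, so $\Phi$ inverts both $K_0\to Y$ and $K_0\to X$.
\end{proof}

\begin{lem}\label{lem:frame}
Let $\gamma$ be the localization functor of a model category in which all objects are cofibrant. For a cofibration $Z\to Z'$ and a fibrant object $Y$, the map
\[
\Hom(Z',Y)\to\Hom(Z,Y)\times_{\Map(\gamma Z,\gamma Y)}\Map(\gamma Z',\gamma Y)
\]
is a cover.
\end{lem}
\begin{proof}
Choose a simplicial resolution $Y_\bullet$ of $Y$ with $Y_0=Y$. By \cite{DK80}, the Kan complex $\Hom(Z,Y_\bullet)$ models $\Map(\gamma Z,\gamma Y)$ naturally in $Z$, and $\Hom(Z',Y_\bullet)\to\Hom(Z,Y_\bullet)$ is a Kan fibration. Its homotopy fibre at a vertex $a\colon Z\to Y$ is therefore the strict fibre. Each component of that fibre contains a vertex, which is an extension of $a$ to $Z'$.
\end{proof}

\begin{lem}\label{lem:cylinder}
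Let $j\colon K\to K'$, $c\colon K'\amalg_KK'\to Z$ and $X\xrightarrow{g}P\xrightarrow{q}W$ be maps in $\cP$. Suppose that
\begin{enumerate}
\item $qg$ lifts against $j$, and $q$ lifts against $c$;
\item $g$ lifts against the restriction $K'\to Z$ of $c$ to the first summand;
\item for each $w\colon K'\to W$, the composite of $w$ with the codiagonal of $j$ extends along $c$.
\end{enumerate}
Then $g$ lifts against $j$.
\end{lem}
\begin{proof}
A lifting problem makes $X$, $P$ and $W$ into objects under $K$ and gives a map $b\colon K'\to P$ under $K$. We work in $\cP_{K/}$. Choose $b'\colon K'\to X$ with $qgb'\simeq qb$. Then $q\circ(gb',b)$ is the composite of $qb$ with the codiagonal, so it extends to $Z$. Lifting along $q$ gives $H\colon Z\to P$ extending $(gb',b)$. By (2), $H$ lifts along $g$. The restriction of this lift to the second summand solves the problem.
\end{proof}

\section{Semi-complicial spaces}\label{sec:spaces}

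We first show that freely adding degeneracies is an anodyne extension. The following lemma is the semi-simplicial form of Verity's calculation for joins \cite{Ver08}.

\begin{lem}\label{lem:join}
If $i\colon M\to M'$ is a monomorphism and $j\colon K\to K'$ is anodyne in $ss\Set_t$, then $M'\star K\cup M\star K'\to M'\star K'$ is anodyne. The same holds with the factors in the other order.
\end{lem}
\begin{proof}
The set $J_n$ is invariant under reversing the order of vertices, so we treat one order. We may assume $i\in I$ and $j\in J_n$.

Let $j$ be $\Lambda^r_k\to\Delta^r_k$. The simplex $[m]\star[r]$ is admissible at the vertex $k$ of the second factor. If $i$ is $\del\Delta^m\to\Delta^m$, the map is a pushout of the horn at that vertex. If $i$ is $\Delta^m\to\Delta^m_t$, the map only makes $[m]\star d_k[r]$ thin. Each adjacent facet contains all of $[m]$ or all of $[r]$ and is thin already, so the map is a pushout of a thinness extension.

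The other maps $j$ are bijective on simplices. For these it suffices to show that $\Delta^m\star j$ is anodyne for all $m\ge-1$, since the map in question is obtained by pushing these out along the simplices of $M'$. If $j$ is a saturation extension, so is $\Delta^m\star j$. If $j$ is a triviality extension, the new thin simplices have dimension greater than $n$. If $j$ is $(\Delta^r_k)'\to(\Delta^r_k)''$, the new thin simplices are the $\sigma\star d_k[r]$, and each is supplied by the thinness extension on $\sigma\star[r]$.
\end{proof}

Results of the next kind are due to Henry \cite[\S5.5]{Hen20} and Sattler \cite{Sat18}. We include a proof for the stratifications used here.

\begin{prop}\label{prop:eta}
For every monomorphism $K\to K'$ in $ss\Set_t$, the map $K'\amalg_K\cF\cL K\to\cF\cL K'$ is anodyne. In particular, the unit $K\to\cF\cL K$ is anodyne.
\end{prop}
\begin{proof}
Since $\cF\cL$ preserves colimits, a cell decomposition of $K\to K'$ expresses this map as a transfinite composite of pushouts of the corresponding maps for its cells. For $\Delta^m\to\Delta^m_t$ the map is an isomorphism. We treat $\del\Delta^m\to\Delta^m$ by induction on $m$.

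The simplices of $B=\cF\cL\Delta^m$ are the nonempty weakly increasing words in letters $x_0<\dots<x_m$, and a word is thin if it has a repeated letter. The map in question is the inclusion of the subobject $A$ of words that omit a letter or have no repeated letter. By induction $\del\Delta^m\to\cF\cL\del\Delta^m$ is anodyne, and hence so is its pushout $\Delta^m\to A$.

Let $C$ have the underlying semi-simplicial set of $B\star\Delta^0$, and call the new vertex $y$. Replacing $y$ by $x_m$ defines a retraction $r\colon C\to B$. Declare a word in $C$ thin if its image under $r$ is thin. Then $A\to B$ is a retract of $A\to C$. We build $C$ from $A$ in three steps, always with the stratification induced from $C$.

First, let $v$ run through the strictly increasing words in $x_0,\dots,x_{m-1}$, starting with the empty word and in order of length. Attach $vx_my$ together with its facet $vy$. All other facets are present, every face containing $x_my$ is thin, and $vy$ is not thin. So this is a pushout of the horn at $x_m$. We have now added all simplices of $\Delta^m\star\Delta^0$.

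Second, attach the words $wy$ with $w$ in $A$ but not in $\Delta^m$. These are thin both in $C$ and in the join $A\star\Delta^0$. This step is therefore a pushout of $A\cup(\Delta^m\star\Delta^0)\to A\star\Delta^0$, which is anodyne by Lemma~\ref{lem:join}.

Third, let $w$ run through the words of $B$ not in $A$, in order of length. Such a word ends in $x_m$ and has a repeated letter. Thus $wy$ has dimension at least $2$, it is admissible at $y$, and all its facets except $w$ are present. Attach $wy$ and $w$ along the horn at $y$. The facet of $wy$ obtained by deleting the last letter of $w$ is sent to $w$ by $r$, so it is thin. A thinness extension now makes $w$ thin. This exhausts $C$.
\end{proof}

\begin{cor}\label{cor:counit}
The functor $\cF$ preserves anodyne maps, and the counit $\cL\cF Y\to Y$ is a weak equivalence for every $Y\in s\Set_t$.
\end{cor}
\begin{proof}
For $K\to K'$ in $J_n$, both maps in $\cF\cL K\to K'\amalg_K\cF\cL K\to\cF\cL K'$ are anodyne. The first claim follows because $\cF$ preserves colimits.

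The counit at $\cL K$ is a retraction of the anodyne map $\cL K\to\cL\cF\cL K$, so it is a weak equivalence. Every $Y$ is built from cells in $\cL I$, and $\cL\cF$ preserves colimits and monomorphisms. The second claim follows by the gluing lemma.
\end{proof}

The second claim is a complicial version of the main theorem of \cite{Tan18}. The functor $\gamma\cL$ is cellular, so by Lemma~\ref{lem:cellular} it extends to the left adjoint in an adjunction
\[
\tau : ss\cS_t\rightleftarrows\Catn : N,\qquad (NC)(K)\simeq\Map(\gamma\cL K,C).
\]
Since $\tau$ inverts $J_n$, every $NC$ is complete. Corollary~\ref{cor:counit} gives $\tau\cF Y\simeq\gamma Y$.

\begin{lem}\label{lem:tauinverts}
The functor $\tau$ inverts trivial fibrations with semi-complicial target.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:hyper}, it suffices to treat a trivial fibration $p\colon K\to K'$ of discrete objects with $K'$ semi-complicial. Choose a section $s$ of $p$. By Proposition~\ref{prop:eta} there is a retraction $\cF\cL K'\to K'$ of the unit. Compose it with the adjunct of
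\[
\cL(K\otimes\Delta^1_t)=\cL K\times\cL\Delta^1_t\to\cL K\to\cL K'
\]
to obtain a map $K\otimes\Delta^1_t\to K'$ which is $p$ at both ends. This lifts along $p$ to a map $K\otimes\Delta^1_t\to K$ with ends $\id$ and $sp$. As the model structure is cartesian, $\cL K\times\cL\Delta^1_t$ is a cylinder object. Hence $\tau s$ is inverse to $\tau p$.
\end{proof}

\begin{prop}\label{prop:unitspaces}
For $X\in\IK_n(\cS)$, the unit $X\to N\tau X$ is a trivial fibration.
\end{prop}
\begin{proof}
Suppose that $X=\cF Y$ with $Y$ fibrant. Under $\tau\cF Y\simeq\gamma Y$, the value of the unit at $M$ is $\Hom(\cL M,Y)\to\Map(\gamma\cL M,\gamma Y)$. The claim is then Lemma~\ref{lem:frame}.

Suppose next that $X=K$ is discrete. Choose an anodyne map $\cL K\to Y$ with $Y$ fibrant. The composite $K\to\cF\cL K\to\cF Y$ is anodyne by Proposition~\ref{prop:eta} and Corollary~\ref{cor:counit}, so it has a retraction. Thus the unit at $K$ is a retract of the unit at $\cF Y$.

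In general, choose a trivial fibration $K\to X$ with $K$ discrete. Then $K$ is semi-complicial, and Lemma~\ref{lem:tauinverts} identifies $K\to X\to N\tau X$ with the unit at $K$. Apply Lemma~\ref{lem:cancel}.
\end{proof}

\begin{lem}\label{lem:23}
Let $X\xrightarrow{g}P\xrightarrow{q}W$ be maps in $ss\cS_t$, with $W$ semi-complicial. If $g$ is a fibration and $q$ and $qg$ are trivial fibrations, then $g$ is a trivial fibration.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:cylinder} to each $j\in I$. For $\Delta^m\to\Delta^m_t$ the codiagonal is invertible, and we take it as $c$.

For $\del\Delta^m\to\Delta^m$, let $s\colon\cL\Delta^{m+1}_{m+1}\to\cL\Delta^m$ be the degeneracy identifying the last two vertices. Using the restriction of $s$ to the horn, form
\[
Z'=\cL\Delta^m\amalg_{\cL\Lambda^{m+1}_{m+1}}\cL\Delta^{m+1}_{m+1}.
\]
The inclusion $\cL\Delta^m\to Z'$ is anodyne, and $s$ induces a retraction of it. This inclusion and the new facet $d_{m+1}$ define a monomorphism
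\[
c\colon\Delta^m\amalg_{\del\Delta^m}\Delta^m\to\cF Z'.
\]
Hypothesis (1) of Lemma~\ref{lem:cylinder} is clear. Hypothesis (2) holds because $\Delta^m\to\cF\cL\Delta^m\to\cF Z'$ is anodyne. For (3), extend $w\colon\Delta^m\to W$ to $\cF\cL\Delta^m$ by Proposition~\ref{prop:eta}, and compose with the retraction $\cF Z'\to\cF\cL\Delta^m$.
\end{proof}

\begin{cor}\label{cor:whitehead}
A trivial fibration between complete objects of $ss\cS_t$ is an equivalence.
\end{cor}
\begin{proof}
Let $f\colon W\to W'$ be such a map. Its diagonal $W\to W\times_{W'}W$ is a map of complete objects, hence a fibration. It is a section of a projection, which is a trivial fibration. By Lemma~\ref{lem:23} the diagonal is again a trivial fibration between complete objects. By iteration, all iterated diagonals of $f$ are levelwise covers. So $f$ is levelwise $\infty$-connective \cite[6.5.1.18]{HTT}, and hence an equivalence.
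\end{proof}

\begin{theorem}\label{thm:nerve}
The functor $N\colon\Catn\to\CSS_n(\cS)$ is an equivalence. Consequently $N\tau$ is the reflection of $ss\cS_t$ onto $\CSS_n(\cS)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:unitspaces} and Corollary~\ref{cor:whitehead}, the unit is invertible on complete objects. So $\tau$ is fully faithful on $\CSS_n(\cS)$. For fibrant $Y$, Proposition~\ref{prop:unitspaces} and Lemma~\ref{lem:tauinverts} give $\gamma Y\simeq\tau\cF Y\simeq\tau(N\tau\cF Y)$, so it is also essentially surjective.
\end{proof}

\begin{cor}\label{cor:sheaves}
For every $\infty$-topos $\cX$ we have $\CSS_n(\cX)\simeq\Shv(\cX;\Catn)$.
\end{cor}
\begin{proof}
The Yoneda embedding identifies $\cX$ with $\Shv(\cX;\cS)$. Being stratified and being complete are limit conditions, so $W\mapsto\Map(-,W)$ identifies $\CSS_n(\cX)$ with $\Shv(\cX;\CSS_n(\cS))$.
\end{proof}

\section{Semi-complicial objects of an \texorpdfstring{$\infty$}{infinity}-topos}\label{sec:topos}

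The preceding proofs make infinitely many successive choices, which is not possible when fillers exist only locally. We transfer their conclusions instead, by a familiar use of Deligne's completeness theorem. In Lurie's form \cite[A.4.0.5]{SAG}, it says that equivalences in a locally coherent hypercomplete $\infty$-topos are detected by its points.

\begin{lem}\label{lem:embed}
Let $\cC\subset\cX$ be an essentially small full subcategory closed under finite limits. Its inclusion factors as $\cC\xrightarrow{y}\cE\xrightarrow{\phi^*}\cX$, where
\begin{enumerate}
\item $\cE$ is an $\infty$-topos and $\phi^*$ is an inverse image functor;
\item $y$ preserves finite limits and covers;
\item a map in $\cE$ is a cover if its image under every point $x^*\colon\cE\to\cS$ is.
\end{enumerate}
\end{lem}
\begin{proof}
Call a sieve in $\cC$ covering if it contains a cover. This is a finitary Grothendieck topology. Let $\cE$ be its $\infty$-topos of sheaves and $y$ the sheafified Yoneda embedding. Then (2) holds. The inclusion $\cC\to\cX$ is left exact and sends covering sieves to covering families, so it extends to $\phi^*$ by \cite[6.2.3.20]{HTT}.

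Sheaves for a finitary topology on an $\infty$-category with pullbacks form a locally coherent $\infty$-topos, and hypercompletion preserves local coherence \cite[A.3.1.3, A.2.2.2]{SAG}. If $U\to V$ is a cover at every point, the inclusion of its image in $V$ is invertible at every point, hence in $\cE^\wedge$. It is thus an $\infty$-connective monomorphism, and so an equivalence.
\end{proof}

\begin{cor}\label{cor:transfer}
Consider an implication about diagrams of a fixed small shape. Suppose that each hypothesis says that some map between finite limits formed from the diagram is a cover or an equivalence, and that the conclusion says that certain such maps are covers. If the implication holds in $\cS$, it holds in $\cX$.
\end{cor}
\begin{proof}
Choose $\cC$ to contain a given diagram $D$. The hypotheses pass to $yD$ and to each $x^*yD$. So the conclusion holds for each $x^*yD$, then for $yD$, and then for $\phi^*yD\simeq D$.
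\end{proof}

\begin{cor}\label{cor:23topos}
Lemma~\ref{lem:23} holds in $ss\cX_t$. Moreover, a trivial fibration between objects of $\CSS_n(\cX^\wedge)\subset ss\cX_t$ is an equivalence.
\end{cor}
\begin{proof}
The first claim is an instance of Corollary~\ref{cor:transfer}. Given this, the proof of Corollary~\ref{cor:whitehead} shows that a trivial fibration of complete objects is levelwise $\infty$-connective. Such a map between hypercomplete objects is invertible.
\end{proof}

The complete objects are the local objects for a set of maps, so there is a reflection $\cQ\colon ss\cX_t\to\CSS_n(\cX)$. For a geometric morphism, both $\phi^*$ and $\phi_*$ are left exact. They therefore induce an adjunction on stratified objects in which both functors preserve complete objects. It follows that $\phi^*$ carries the unit $X\to\cQ X$ to the unit $\phi^*X\to\cQ\phi^*X$.

Let $h\colon\cX\to\cX^\wedge$ be hypercompletion, and define
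\[
\cT=h\cQ\colon ss\cX_t\to\CSS_n(\cX^\wedge)\simeq\Shv(\cX^\wedge;\Catn).
\]
This is left adjoint to the inclusion. We write $u_X\colon X\to\cT X$ for the unit.

\begin{theorem}\label{thm:unit}
If $X\in\IK_n(\cX)$, then $u_X$ is a trivial fibration. Conversely, if $X\to W$ is a trivial fibration with $W\in\CSS_n(\cX^\wedge)$, then $X$ is semi-complicial and the induced map $\cT X\to W$ is an equivalence.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:embed} to a subcategory containing the values of $X$, and put $X'=yX\in\IK_n(\cE)$. At a point $x^*$, the map $X'\to\cQ X'$ becomes $x^*X'\to\cQ x^*X'$. This is a trivial fibration by Proposition~\ref{prop:unitspaces} and Theorem~\ref{thm:nerve}. Hence $X'\to\cQ X'$ is a trivial fibration, and so is its image $X\to\cQ X$ under $\phi^*$.

The gap maps of $\cQ X\to h\cQ X$ for maps in $I$ are inverted by the left exact functor $h$. They are thus $\infty$-connective, and in particular covers. This proves the first claim.

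For the converse, $X$ admits a fibration to a semi-complicial object, so it is semi-complicial. By Lemma~\ref{lem:cancel} the map $\cT X\to W$ is a trivial fibration, and by Corollary~\ref{cor:23topos} it is invertible.
\end{proof}

\begin{cor}\label{cor:loc}
The functor $\cT\colon\IK_n(\cX)\to\CSS_n(\cX^\wedge)$ is a localization at the trivial fibrations.
\end{cor}
\begin{proof}
It has a fully faithful right adjoint, so it is the localization at the maps it inverts. If $X\to Y$ is a trivial fibration, Theorem~\ref{thm:unit} applied to $X\to Y\to\cT Y$ gives $\cT X\simeq\cT Y$. Conversely, a functor that inverts trivial fibrations inverts all the units $u_X$, and hence all maps inverted by $\cT$.
\end{proof}

\begin{cor}\label{cor:fib}
A map $f\colon X\to Y$ in $\IK_n(\cX)$ is a fibration if and only if
\[
g\colon X\to P=Y\times_{\cT Y}\cT X
\]
is a trivial fibration. In particular, a fibration inverted by $\cT$ is trivial.
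\end{cor}
\begin{proof}
The map $P\to Y$ is a base change of a map of complete objects, so its gap maps for $J_n$ are invertible. Hence $f$ is a fibration if and only if $g$ is. The projection $q\colon P\to\cT X$ is a base change of $u_Y$, and $qg=u_X$. Both are trivial fibrations, so Corollary~\ref{cor:23topos} applies.
\end{proof}

\section{Limits, functor categories and slices}\label{sec:limits}

By Theorem~\ref{thm:unit}, in order to compute $\cT$ of an object it suffices to find a trivial fibration from it to an object of $\CSS_n(\cX^\wedge)$. That subcategory is closed under limits.

\begin{cor}\label{cor:pullback}
Let $Z\to Y\leftarrow X$ be maps in $\IK_n(\cX)$ with $X\to Y$ a fibration. Then $Z\times_YX$ is semi-complicial and $\cT(Z\times_YX)\simeq\cT Z\times_{\cT Y}\cT X$.
\end{cor}
\begin{proof}
In $Z\times_YX\to Z\times_{\cT Y}\cT X\to\cT Z\times_{\cT Y}\cT X$, the first map is a base change of the trivial fibration of Corollary~\ref{cor:fib}, and the second is a base change of $u_Z$.
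\end{proof}

\begin{definition}\label{def:replete}
A \emph{tower} of length an ordinal $\lambda$ is an inverse system $(U_\alpha)_{\alpha\le\lambda}$ with $U_\beta\simeq\lim_{\alpha<\beta}U_\alpha$ for all limit ordinals $0<\beta\le\lambda$. Its \emph{steps} are the maps $U_{\alpha+1}\to U_\alpha$, and its \emph{composite} is $U_\lambda\to U_0$. We call $\cX$ \emph{$\kappa$-replete} if every tower of length less than $\kappa$ whose steps are covers has a cover as composite.
\end{definition}

For $\kappa=\omega_1$ this is the $\infty$-categorical form of repleteness in the sense of Bhatt and Scholze \cite{BS15}. We call $K\in ss\Set_t$ \emph{$\kappa$-small} if it has fewer than $\kappa$ simplices.

\begin{lem}\label{lem:replete}
Let $\cX$ be $\kappa$-replete. Then trivial fibrations lift against all monomorphisms between $\kappa$-small objects, and are closed under composites of towers of length less than $\kappa$.
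\end{lem}
\begin{proof}
Let $X\to Y$ be a trivial fibration, and filter $K\to K'$ by subobjects $K^\alpha$, attaching one cell at a time. The gap map is the composite of the tower $X(K^\alpha)\times_{Y(K^\alpha)}Y(K')$, whose steps are covers.

Now let $(X^\alpha)_{\alpha\le\lambda}$ be a tower whose steps are trivial fibrations, and let $K\to K'$ be in $I$. The gap map of $X^\lambda\to X^0$ is the composite of the tower $X^\lambda(K)\times_{X^\alpha(K)}X^\alpha(K')$. Its steps are base changes of the gap maps of $X^{\alpha+1}\to X^\alpha$.
\end{proof}

A category $\cI$ is \emph{inverse} if its objects can be well-ordered so that every non-identity morphism strictly decreases the order. For $F\colon\cI\to ss\cX_t$, the matching object $M_iF$ is the limit of $F$ over the category $\del i$ of non-identity morphisms out of $i$. The diagram is \emph{Reedy fibrant} if each $F(i)\to M_iF$ is a fibration.

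\begin{prop}\label{prop:reedy}
The following are equivalent.
\begin{enumerate}
\item $\cX$ is $\kappa$-replete.
\item For every Reedy fibrant diagram $F$ on a $\kappa$-small inverse category, the objects $F(i)$ and $\lim F$ are semi-complicial and $\cT\lim F\to\lim\cT F$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (1). Let $F\to G$ be a map of diagrams on a $\kappa$-small inverse category $\cI$ whose relative matching maps $F(i)\to M_iF\times_{M_iG}G(i)$ are trivial fibrations. We claim that $\lim F\to\lim G$ is a trivial fibration. If $\cI_\alpha$ is the full subcategory on the first $\alpha$ objects, this map is the composite of the tower
\[
\lim\nolimits_{\cI_\alpha}F\times_{\lim_{\cI_\alpha}G}\lim G,
\]
whose steps are base changes of relative matching maps. So the claim follows from Lemma~\ref{lem:replete}.

Now let $F$ be Reedy fibrant. We show by induction on $i$ that the relative matching map of $F\to\cT F$ at $i$ is a trivial fibration. The category $\del i$ is $\kappa$-small and inverse, and its matching objects at $i\to i'$ are those of $\cI$ at $i'$. By the claim and the inductive hypothesis, $M_iF\to M_i\cT F$ is a trivial fibration. By Theorem~\ref{thm:unit}, $M_iF$ is semi-complicial and $\cT M_iF\simeq M_i\cT F$. Then $F(i)$ is semi-complicial too, and Corollary~\ref{cor:fib} for $F(i)\to M_iF$ completes the induction. By the claim again, $\lim F\to\lim\cT F$ is a trivial fibration, which gives (2).

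Assume (2), and let $(U_\alpha)_{\alpha\le\lambda}$ be a tower in $\cX$ whose steps are covers, with $\lambda<\kappa$. By induction we may assume that $\lambda$ is a limit ordinal and that $U_\alpha\to U_0$ is a cover for $\alpha<\lambda$. For $V\to U_0$, let $\check V$ be its \v Cech nerve with all simplices of positive dimension thin. For $V'\to V$ over $U_0$, the gap map of $\check V'\to\check V$ for $\emptyset\to\Delta^0$ is $V'\to V$, and the gap maps for the other members of $I$ are invertible. The constant object $\check U_0$ is complete, because the maps in $J_n$ have weakly contractible source and target.

Hence $(\check U_\alpha)_{\alpha<\lambda}$ is Reedy fibrant with limit $\check U_\lambda$, and each $\check U_\alpha\to\check U_0$ with $\alpha<\lambda$ is a trivial fibration. By (2), $\check U_\lambda$ is semi-complicial and $\cT\check U_\lambda\simeq\cT\check U_0$. Evaluating the unit of $\check U_\lambda$ on vertices shows that $U_\lambda\to hU_0$ is a cover. Since $U_0\to hU_0$ is invertible on $0$-truncations, $U_\lambda\to U_0$ is a cover.
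\end{proof}

Let $X\in ss\cX_t$ and $K\in ss\Set_t$. A \emph{diagram} in $X$ indexed by $K$ is a global section $p\colon1\to X(K)$. By Lemma~\ref{lem:cellular}, the formulas
\[
X^K(M)=X(M\otimes K),\qquad X_{p/}(M)=X(K\star M)\times_{X(K)}1
\]
define objects of $ss\cX_t$. The slice $X_{/p}$ is defined dually.

\begin{prop}\label{prop:expslice}
Let $\cX$ be $\kappa$-replete, $X\in\IK_n(\cX)$, and $K$ be $\kappa$-small. Then $X^K$, $X_{p/}$ and $X_{/p}$ are semi-complicial, and $u=u_X$ induces equivalences
\[
\cT(X^K)\simeq(\cT X)^K,\qquad\cT(X_{p/})\simeq(\cT X)_{up/},\qquad\cT(X_{/p})\simeq(\cT X)_{/up}.
\]
\end{prop}
\begin{proof}
Put $W=\cT X$ and let $M\to M'$ be in $I$. The gap map of $X^K\to W^K$ is that of $u$ for $M\otimes K\to M'\otimes K$. The gap map of $X_{p/}\to W_{up/}$ is the base change along $p$ of that of $u$ for $K\star M\to K\star M'$. By Lemma~\ref{lem:replete}, both $X^K\to W^K$ and $X_{p/}\to W_{up/}$ are trivial fibrations.

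Their targets are levelwise hypercomplete, so it remains to see that they are complete. By Corollary~\ref{cor:sheaves}, $W(-)$ inverts each map of $ss\Set_t$ that $\cL$ sends to a weak equivalence. For $j\in J_n$ this applies to $j\otimes K$, because the model structure is cartesian, and to $K\star j$, which is anodyne by Lemma~\ref{lem:join}. Now apply Theorem~\ref{thm:unit}. The other slice is dual.
\end{proof}

\begin{rem}\label{rem:usual}
For fibrant $Y\in s\Set_t$ we have $(\cF Y)^K=\cF(Y^{\cL K})$ and $(\cF Y)_{p/}=\cF(Y_{p/})$. Applying the proposition to $\cF Y$ shows that, on $\CSS_n(\cS)\simeq\Catn$, these operations are the functor categories and slices of complicial sets. For $n=1$ they are the usual ones of quasi-categories. On sheaves they are computed sectionwise, since $\Map(U,-)$ preserves limits.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollaries~\ref{cor:sheaves} and~\ref{cor:loc} give the localization, and Corollary~\ref{cor:fib} gives the statement about fibrations. Part (1) is Corollary~\ref{cor:pullback}. Part (2) and its converse are Proposition~\ref{prop:reedy}. Parts (3) and (4) are Proposition~\ref{prop:expslice} and Remark~\ref{rem:usual}.
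\end{proof}

\section{Conditions for quasi-unitality}\label{sec:units}

In this section $X$ is an unstratified inner Kan object of $\cX$, about whose units nothing is assumed. Simplices of $X$ are taken over an arbitrary object $U$, that is, they are maps $U\to X_m$. ``Locally'' means after replacing $U$ by a cover.

\begin{definition}
An edge $f\colon U\to X_1$ is \emph{cartesian} if
\[
U\times_{X_1}X_m\to U\times_{X_1}X(\Lambda^m_m)
\]
is a cover for all $m\ge2$, the pullbacks being formed along the last edge. It is \emph{cocartesian} if the same holds for $\Lambda^m_0$ and the first edge, and an \emph{equivalence} if it is both. An edge $e\colon x\to x$ is \emph{idempotent} if there is a $2$-simplex whose three edges are $e$.
\end{definition}

Being an equivalence is stable under restriction and coproducts in $U$, and it descends along covers. So there is a subobject $X_1^{eq}\subset X_1$ through which exactly the equivalences factor. It is the object of thin edges of $X^\natural$.

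The point of the next lemma is that it needs no units.

\begin{lem}\label{lem:cart}
If two edges of a $2$-simplex of $X$ are cartesian, so is the third. If the edges $02$ and $13$ of a $3$-simplex are cartesian, so are all its edges. The same statements hold for cocartesian edges and for equivalences.
\end{lem}
\begin{proof}
By duality we need only treat cartesian edges. By Corollary~\ref{cor:transfer} we may take $\cX=\cS$, and then we may take $U$ to be a point. Write $X_{/S}$ for the slice over a given map $S\to X$. The pushout-join of a horn and a boundary inclusion is a horn, which gives three facts by adjunction.
\begin{enumerate}
\item[(a)] An edge $f\colon y\to z$ is cartesian if and only if $X_{/f}\to X_{/z}$ is a trivial fibration.
\item[(b)] For $S\subset S'$, the map $X_{/S'}\to X_{/S}$ lifts against $\Lambda^l_l\to\Delta^l$ for $l\ge1$.
\item[(c)] This map is a trivial fibration if $S'$ is obtained from $S$ by filling horns $\Lambda^l_k$ with $0\le k<l$.
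\end{enumerate}

Fix an $r$-simplex of $X$, and let $E_i$ be the slice over its face $\{i,\dots,r\}$. For $i<j$, the maps
\[
E_j\to X_{/j}\qquad\text{and}\qquad E_i\to X_{/ij}\times_{X_{/j}}E_j
\]
are trivial fibrations by (c). For the first, fill horns at $j$. For the second, fill horns at $j$ to reach the face $\{i\}\cup\{j,\dots,r\}$, and then fill horns at $i$. By (a), base change and Lemma~\ref{lem:cancel}, the edge $ij$ is therefore cartesian if and only if $E_i\to E_j$ is a trivial fibration.

Let $r=2$ and consider $E_0\xrightarrow{a}E_1\xrightarrow{b}E_2$. Two of the three cases follow from composition and Lemma~\ref{lem:cancel}. In the third, $b$ and $ba$ are trivial fibrations, and we must solve a lifting problem given by $\alpha\colon\del\Delta^m\to E_0$ and $\beta\colon\Delta^m\to E_1$.

The map $\beta$ is a map $\Delta^m\star\Delta^{\{1,2\}}\to X$. It can also be read as a simplex $\widetilde\beta\colon\Delta^{m+1}=\Delta^m\star\Delta^{\{1\}}\to E_2$, whose last facet is $b\beta$. As $ba$ is a trivial fibration, $\alpha$ extends to $\alpha'\colon\Lambda^{m+1}_{m+1}\to E_0$ over $\widetilde\beta$. The maps $a\alpha'$ and $\beta$ glue to a map $\del\Delta^{m+1}\to E_1$ over $\widetilde\beta$. As $b$ is a trivial fibration, this extends to $\beta'\colon\Delta^{m+1}\to E_1$. By (b), $\beta'$ lifts along $a$ to a simplex extending $\alpha'$. Its last facet solves the problem.

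Let $r=3$, and suppose that $E_0\to E_2$ and $E_1\to E_3$ are trivial fibrations. The first condition makes $E_1(\del\Delta^m)\to E_2(\del\Delta^m)$ a cover for all $m$. By Lemma~\ref{lem:cancel}, $E_2\to E_3$ is a trivial fibration, so $23$ is cartesian. The case $r=2$ now gives $12$, $01$ and $03$ in turn.
\end{proof}

In the next two proofs we fill finitely many horns, passing to a cover each time.

\begin{lem}\label{lem:thin}
Give $X$ a stratification in which all simplices of dimension at least $2$ are thin. Suppose that it lifts against the horns in $J_1$ and against $\Delta^3_{eq}\to\Delta^3_\sharp$. Then the thin edges are exactly the equivalences.
\end{lem}
\begin{proof}
Thin edges are equivalences by the outer horn conditions. Let $f\colon x\to y$ be an equivalence. Using the one-dimensional horns, choose thin edges $a$ and $b$ with sources $x$ and $y$. We construct a $3$-simplex with edges $01=f$, $02=a$ and $13=b$.

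The face $012$ exists because $f$ is cocartesian. Its edge $12$ is an equivalence by Lemma~\ref{lem:cart}, so the face $123$ exists too. Filling an inner $2$-horn gives the face $013$, and filling $\Lambda^3_1$ gives the simplex. It defines a map out of $\Delta^3_{eq}$, so $f$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:units}]
Clearly (1) implies (2). The following construction adapts the one that Steimle \cite{Ste18} uses for Kan complexes. Given a cartesian edge $g\colon x\to z$, fill a horn $\Lambda^2_2$ to obtain a $2$-simplex $\sigma$ whose edges $02$ and $12$ are $g$. Its edge $01$ is a loop $e\colon x\to x$, which is cartesian by Lemma~\ref{lem:cart}. If $g$ is an equivalence then so is $e$. Hence (2) implies (3).

Assume (3), and construct $\sigma$ and $e$ as above. For any edge $f\colon w\to x$, choose a $2$-simplex $\rho$ with edges $01=f$ and $12=g$. The faces $013=\rho$, $023=\rho$ and $123=\sigma$ form a horn $\Lambda^3_3$ with last edge $g$. The remaining face of a filler has edges $01=02=f$ and $12=e$. Taking $f$ cocartesian shows that $e$ is cocartesian, by Lemma~\ref{lem:cart}. Taking $f=e$ shows that $e$ is idempotent. This proves (1).

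Assume (1). Then $X^\natural$ lifts against the one-dimensional horns. It lifts against the other horns and the triviality extensions by definition. For the thinness and saturation extensions only the edges need to be checked, and this is Lemma~\ref{lem:cart}. So (4) holds. Finally, (4) implies (2) by the horn $\Lambda^1_0$.

The functor $X\mapsto X^\natural$ is fully faithful because thin simplices form subobjects. It is essentially surjective by Lemma~\ref{lem:thin}.
\end{proof}

\begin{rem}\label{rem:compare}
Regard a marked semi-simplicial space as a stratified one by making all simplices of dimension at least $2$ thin. The marked inner Kan spaces of \cite{Old26} are then the objects satisfying the hypotheses of Lemma~\ref{lem:thin}. By that lemma and Theorem~\ref{thm:units} they form $\IK_1(\cS)$. The maps in $J_1$ other than horns have invertible codiagonal, so their gap maps are invertible for every map between such objects. Hence our fibrations in $\IK_1(\cS)$ are the marked inner fibrations of \cite{Old26}, and our complete objects are the complete semi-Segal spaces. Since $\cS$ is hypercomplete and $\kappa$-replete for all $\kappa$, Theorem~\ref{thm:main} contains \cite[Theorem 1.3]{Old26}.

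The word ``fibration'' in that theorem has to be read in this marked sense, which includes the lifting of equivalences. The two vertices of $E$ define inner fibrations $\Delta[0]\to E$ whose pullback is empty, while their pullback in $\Cat_\infty$ is a point.
\end{rem}

\begin{rem}\label{rem:nodeg}
A quasi-unital inner Kan space need not underlie a simplicial space. Put $X_0=S^1$. For $m\ge1$ define inductively $X_m=\pi_0X(\del\Delta^m)$, with a map to $X(\del\Delta^m)$ that picks a point in each component. Every boundary in $X$ can be filled, and hence so can every horn. So $X$ satisfies condition (2) of Theorem~\ref{thm:units}. But $X_1$ is a point, so the face maps $X_1\to S^1$ have no section.
\end{rem}

\section{The Joyal model structure on simplicial spaces}\label{sec:joyal}

In this section $\Delta[m]$ is the simplicial $m$-simplex, and $\tau\colon s\cS\to\Cat_\infty$ is the colimit-preserving functor with $\tau\Delta[m]=[m]$. Its right adjoint $N$ is the inclusion of complete Segal spaces. By induction on skeleta, $\tau$ restricts on simplicial sets to the localization functor of the Joyal model structure.

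Let $\cW$ be the class of maps inverted by $\tau$. A \emph{cofibration} is a map with the left lifting property against the trivial fibrations. By Lemma~\ref{lem:hyper}, every trivial fibration lies in $\cW$.

\begin{lem}\label{lem:smith}
There is a set $J$ of cofibrations in $\cW$ such that every map in $\cW$ that lifts against $J$ is a trivial fibration.
\end{lem}
\begin{proof}
This is J.~Smith's argument \cite{Bek00}. As a full subcategory of $\Fun([1],s\cS)$, the class $\cW$ is closed under colimits. It is presentable, being the pullback of $\Fun([1],s\cS)\to\Fun([1],\Cat_\infty)\leftarrow\Cat_\infty$. So there is a set $\cW_0\subset\cW$ such that each member of $\cW$ is a filtered colimit of members of $\cW_0$. A boundary inclusion $i$ is a compact arrow, so each square from $i$ to a map in $\cW$ factors through a member of $\cW_0$.

For each square from a boundary inclusion $i\colon K\to K'$ to a map $w\colon A\to B$ in $\cW_0$, factor $A\amalg_KK'\to B$ as a cofibration followed by a trivial fibration $B'\to B$. Then $j\colon A\to B'$ is a cofibration in $\cW$, and the square factors as $i\to j\to w$. Let $J$ be the set of these maps $j$, one for each homotopy class of squares.
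\end{proof}

\begin{lem}\label{lem:joyalunit}
If $X\in s\cS$ lifts against the inner horns, then $X\to N\tau X$ is a trivial fibration.
\end{lem}
\begin{proof}
Choose a trivial fibration $K\to X$ with $K$ discrete. Then $K$ is a quasi-category, so $K\to N\tau K\simeq N\tau X$ is a trivial fibration by Lemma~\ref{lem:frame}. Apply Lemma~\ref{lem:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joyal}]
Define the fibrations to be the maps that lift against the set $J$ of Lemma~\ref{lem:smith}. By that lemma, the fibrations in $\cW$ are exactly the trivial fibrations. The class $\cW$ has the 2-out-of-3 property and is closed under pushouts, transfinite composites and retracts. So relative $J$-cell complexes are cofibrations in $\cW$. The small object argument gives both factorizations. By the retract argument, every cofibration in $\cW$ is a retract of a relative $J$-cell complex, which gives the remaining lifting axiom. We obtain a cofibrantly generated model structure. It is left proper because $\cW$ is closed under all pushouts.

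Let $S$ consist of the inner horn inclusions and $\Delta[0]\to E$. These are cofibrations in $\cW$, so fibrations and fibrant objects lift against them. Maps in the image of $N$ are right orthogonal to $\cW$, hence are fibrations. Lemma~\ref{lem:joyalunit} therefore shows that every object lifting against the inner horns is fibrant.

Finally, let $f\colon X\to Y$ be a map of fibrant objects that lifts against $S$. Factor it as
\[
X\xrightarrow{g}P=Y\times_{N\tau Y}N\tau X\to Y.
\]
The second map is right orthogonal to $\cW$. So it is a fibration, and $g$ lifts against $S$. By Lemma~\ref{lem:joyalunit}, the projection $q\colon P\to N\tau X$ and the composite $qg$ are trivial fibrations.

In simplicial sets, factor the codiagonal of $\del\Delta[m]\to\Delta[m]$ as a monomorphism $c$ followed by a trivial Kan fibration $Z\to\Delta[m]$. The first inclusion $\Delta[m]\to Z$ is a Joyal trivial cofibration whose target is a quasi-category. Joyal fibrations with such a target are characterized by lifting against $S$ \cite[2.4.6.5]{HTT}, so this inclusion is a retract of a relative $S$-cell complex. Lemma~\ref{lem:cylinder} now shows that $g$ is a trivial fibration. Hence $f$ is a fibration.
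\end{proof}

\end{document}
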